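\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{paralist}
\usepackage{tikz}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16.5cm, 24.2cm}, centering]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\mac}{\mathcal C}
\newcommand{\inv}{{-1}}
\newcommand{\oo}{\otimes}
\newcommand{\low}[2]{{#1}_{({#2})}}
\newcommand{\st}{{\bf s}}
\newcommand{\ta}{{\bf t}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\huge Mapping class group actions from\\[.3ex] Hopf monoids and arc systems}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

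\begin{abstract}
Meusburger and Vo\ss\ proved that a pivotal Hopf monoid $H$ in a symmetric monoidal category defines actions of surface mapping class groups on Yetter-Drinfeld modules over $H$. We give a short proof that needs no presentation of these groups. The structure morphisms of $H$ correspond to five moves on systems of disjoint arcs, and an explicit formula shows that a composite of moves that starts at a spine of the surface depends only on the arcs it produces. Edge slides and twists are composites of this kind, so all their relations follow at once. We also recover the actions for closed surfaces and extend them to arbitrary pivotal structures by twisting the coinvariants.
\end{abstract}

\section{Introduction}

Hopf algebras are a standard source of mapping class group representations. Classical examples are Lyubashenko's projective representations \cite{Ly} and those that Alekseev and Schomerus derived from Chern-Simons theory \cite{AS}. Both rely on linear categories with duals.

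Meusburger and Vo\ss\ \cite{MV} found that a pivotal Hopf monoid $H$ in an arbitrary symmetric monoidal category $\mac$ already yields mapping class group actions. They place a copy of $H$ on each edge of a ribbon graph and assign an isomorphism to each slide of one edge along another. For one boundary component they check the relations in Bene's presentation \cite{B}. For several boundary components they develop a calculus of slides along paths, added edges and twists, and then verify the relations of Gervais \cite{G} case by case.

Hirmer and Meusburger \cite{HM} use this result to obtain mapping class group actions in categorical quantum double models. Halbig and Kr\"ahmer \cite{HK} construct related surface invariants from finite-dimensional Hopf algebras. String-net spaces \cite{Ki} carry mapping class group actions by their definition, and M\"uller, Schweigert, Woike and Yang \cite{MSWY} extended them to pivotal finite tensor categories. That approach is linear and does not apply to a general $\mac$. We know of no proof in full generality other than the one in \cite{MV}.

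This article gives a proof in which no relation of the mapping class group is checked. Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n+1\geq 1$ boundary components, and mark an interval on each of them. We work with
\begin{compactenum}[(i)]
\item \emph{arc systems}: sets $A$ of disjoint oriented arcs in $\Sigma$ with ends on the marked intervals,
\item five \emph{moves} that delete, double, reverse, insert and join arcs.
\end{compactenum}
On the objects $H^{\oo A}$ these moves act by the counit, the comultiplication, the involution defined by the pivotal structure, the unit and the multiplication. The graphs for which \cite{MV} constructs actions are special arc systems, which we call \emph{spines}.

\medskip
{\bf Theorem 1:} Every arc system $A$ can be reached from a given spine $\Gamma$ by moves, and the resulting morphism $h_{A,\Gamma}: H^{\oo \Gamma}\to H^{\oo A}$ does not depend on the choice of the moves.
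\medskip

For the proof we read off $h_{A,\Gamma}$ from a picture of $A$ and check two local changes of the picture and the five moves. A mapping class $\phi$ then acts by $h_{\phi^\inv\Gamma,\Gamma}$. As an edge slide is a doubling followed by a join, we obtain Theorems 1 and 2 of \cite{MV}.

\medskip
{\bf Theorem 2:} The formula $\rho(\phi)=h_{\phi^\inv\Gamma,\Gamma}$ defines a homomorphism $\rho:\Map(\Sigma)\to\Aut_{YD}(H^{\oo 2(n+g)})$. Any sequence of edge slides from $\Gamma$ to $\phi^\inv\Gamma$ composes to $\rho(\phi)$, and $\rho$ sends the generating Dehn twists of \cite{G} to the twists defined in \cite{MV}.
\medskip

If $\mac$ is finitely complete and cocomplete, a Yetter-Drinfeld module $M$ has an object of biinvariants $M_{inv}$. We use a variant $M^{q}_{inv}$ in which the coaction is required to be a grouplike element $q$ instead of the unit. The Birman exact sequence and one computation on a pair of pants give the following.

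\medskip
{\bf Theorem 3:} Suppose that $\mac$ is finitely complete and cocomplete and $g\geq 1$. Let $p$ be the pivotal element and $\Sigma'$ the result of capping one boundary component of $\Sigma$ with a disc. Then $\rho$ induces an action of $\Map(\Sigma')$ on $(H^{\oo 2(n+g)})^{p^2}_{inv}$.
\medskip

For $p^2=1$ this is Theorem 3 of \cite{MV}.

The formula for $h_{A,\Gamma}$ is assembled from known ideas. Comultiplying along one family of curves and multiplying along another is Kuperberg's construction for Heegaard diagrams \cite{Ku91,Ku96}. It was carried over to symmetric monoidal categories in \cite{KV} and to sutured manifolds in \cite{LN}. Our checks for bigons and for doubling are the analogues of Kuperberg's checks for isotopies and handle slides. Placing a pivotal element on the extrema of a curve goes back to the tangle calculus of \cite{RT}, and the dictionary between operations on arcs and Hopf algebra operations is familiar from universal tangle invariants, see Habiro \cite{Ha}. The involution, slides, twists, Yetter-Drinfeld structures and biinvariants are those of \cite{MV}. The contribution of this article is Theorem 1, its use in place of a presentation, and the removal of the condition $p^2=1$.

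Sections \ref{sec:hopf} and \ref{sec:surf} fix the algebraic and topological conventions. Section \ref{sec:arcs} proves Theorem 1 and derives the Yetter-Drinfeld module structures from it. Theorem 2 is proved in Section \ref{sec:map} and Theorem 3 in Section \ref{sec:closed}. The proofs use definitions from \cite{MV}, but none of its results.

\section{Background on Hopf monoids}\label{sec:hopf}

\subsection{Pivotal Hopf monoids}

Fix a symmetric monoidal category $\mac$ with unit object $\mathbf 1$ and a Hopf monoid $H$ in $\mac$ with comultiplication $\Delta$, counit $\epsilon$ and antipode $S$. For a finite set $A$ we write $H^{\oo A}$ for the tensor product of copies of $H$ indexed by $A$.

Morphisms are written in Sweedler notation, with $\Delta(x)=\low x1\oo\low x2$, juxtaposition for the multiplication and $1$ for the unit. The variables name tensor factors, not elements. Each formula stands for a composite of structure morphisms and symmetries, and so all computations below are valid in $\mac$. A morphism $q:\mathbf 1\to H$ is \emph{grouplike} if $\Delta(q)=q\oo q$ and $\epsilon(q)=1_{\mathbf 1}$. It then has the inverse $q^\inv=S(q)$.

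\begin{definition}[\cite{MV}, Def.~2.2]
A {\bf pivotal structure} on $H$ is a grouplike morphism $p:\mathbf 1\to H$ with $pS^2(x)p^\inv=x$.
\end{definition}

From now on $H$ carries a pivotal structure $p$. Its antipode is then invertible with $S^\inv(x)=pS(x)p^\inv$, and we set
$$T(x)=pS(x)=S^\inv(x)\,p.$$

\begin{lemma}\label{lem:T} The morphism $T:H\to H$ satisfies
\begin{align}
&T^2=1_H,\qquad T(1)=p,\qquad \epsilon\circ T=\epsilon,\qquad \Delta(T(x))=T(\low x2)\oo T(\low x1),\label{eq:T1}\\
&T(xy)=T(y)\,p^\inv\, T(x),\qquad T(xaS(y))=y\,T(a)\,S(x),\label{eq:T2}\\
&T(\low x2)\,p^\inv\,\low x1=\epsilon(x)1,\qquad T(\low x1)\,\low x2=\epsilon(x)p.\label{eq:T3}
\end{align}
\end{lemma}

\begin{proof}
We have $T^2(x)=pS^2(x)p^\inv=x$ and $T(xaS(y))=pS^2(y)S(a)S(x)=ypS(a)S(x)$. The other identities in \eqref{eq:T1} and \eqref{eq:T2} hold because $p$ is grouplike and $S$ reverses products and coproducts. Those in \eqref{eq:T3} are the antipode identities $S^\inv(\low x2)\low x1=\epsilon(x)1=S(\low x1)\low x2$.
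\end{proof}

\subsection{Yetter-Drinfeld modules and biinvariants}

A (left-left) \emph{Yetter-Drinfeld module} is an object $M$ with a left $H$-action $\rhd$ and a left $H$-coaction $\delta(z)=\low z{-1}\oo\low z0$ such that
\begin{align}\label{eq:yd}
\delta(x\rhd z)=\low x1\low z{-1}S(\low x3)\oo(\low x2\rhd\low z0).
\end{align}
Morphisms of Yetter-Drinfeld modules commute with the action and the coaction.

\begin{definition}\label{def:biinv}
Let $\mac$ be finitely complete and cocomplete, $M$ a Yetter-Drinfeld module and $q$ grouplike. Denote by $\iota$ the equaliser of $\delta$ and $q\oo 1_M$ and by $\pi$ the coequaliser of $\rhd$ and $\epsilon\oo 1_M$. The object $M^q_{inv}$ of {\bf $q$-biinvariants} is the image of $\pi\circ\iota$.
\end{definition}

For $q=1$ this is the object $M_{inv}$ of \cite[Def.~2.8]{MV}. The image is the smallest regular subobject through which the morphism factors, that is, the equaliser of its cokernel pair. One may also take the smallest of all subobjects through which it factors, if that exists. Both descriptions occur in \cite{MV}, and everything below holds for either.

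\begin{lemma}\label{lem:biinv}
Isomorphisms of Yetter-Drinfeld modules induce isomorphisms of $q$-biinvariants, compatibly with composition. Automorphisms $f_1,f_2$ of $M$ with $\pi f_1\iota=\pi f_2\iota$ induce the same automorphism of $M^q_{inv}$.
\end{lemma}

\begin{proof}
An isomorphism $f$ induces functorially an isomorphism $f'$ of the equalisers and an isomorphism $f''$ of the coequalisers with $f''\pi\iota=\pi f\iota=\pi\iota f'$. Hence $f''$ restricts to an isomorphism of the images. If $\pi f_1\iota=\pi f_2\iota$, then $\pi\iota$ factors through the equaliser of $f_1''$ and $f_2''$. This regular subobject therefore contains the image, and so $f''_1$ and $f''_2$ agree on the image.
\end{proof}

\section{Background on surfaces}\label{sec:surf}

\subsection{Arc systems and ribbon graphs}\label{subsec:spine}

Let $\Sigma$ be a compact connected oriented surface of genus $g\geq 0$ with boundary components $\partial_0,\ldots,\partial_n$. Choose a closed interval $I_v\subset\partial_v$ for each $v$. We call $I_v$ a \emph{baseline} and the closure $F_v$ of $\partial_v\setminus I_v$ a \emph{free boundary arc}. Pictures have the standard orientation of the plane, and baselines are drawn horizontally with the surface above them. This defines left and right on each baseline.

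\begin{definition}\label{def:spine}
An {\bf arc system} is a finite set of disjoint oriented arcs, smoothly and properly embedded in $\Sigma$, with ends in the interiors of the baselines. It is a {\bf spine} if it cuts $\Sigma$ into discs that each contain exactly one free boundary arc.
\end{definition}

Trivial and parallel arcs are allowed. We write $\st(\alpha)$ and $\ta(\alpha)$ for the starting and target end of an arc $\alpha$. Arc systems are considered up to isotopy through arc systems. Ends may move during an isotopy but cannot pass each other. Thus isotopic systems have canonically identified sets of arcs.

Shrinking each baseline to a point turns an arc system into a directed ribbon graph. Its vertices are \emph{ciliated}, which means that the edge ends at each vertex are linearly ordered. As in the chord diagrams of \cite{MV}, the order runs from right to left. A spine gives a connected graph in which every vertex and every face carries exactly one cilium, and each such graph is a spine of its thickening. An example is the \emph{standard graph} of \cite[Sec.~9]{MV} with edges $\mu_i,\nu_i,\alpha_j,\beta_j$. The edge $\nu_i$ starts on $I_i$, and the ends on $I_0$ are, from right to left,
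$$
\st(\mu_i),\,\ta(\nu_i),\,\ta(\mu_i)\quad (i=1,\ldots,n),\qquad\text{then}\qquad \st(\alpha_j),\,\st(\beta_j),\,\ta(\alpha_j),\,\ta(\beta_j)\quad(j=1,\ldots,g).
$$
In particular, spines exist for all $g,n\geq 0$.

If $\Gamma$ is a spine, then $\Sigma$ is a regular neighbourhood of the union of $\Gamma$ and the baselines. It consists of a rectangle over each baseline and a band along each arc, and the Euler characteristic gives $|\Gamma|=2(n+g)$. Cut the band of each $e\in\Gamma$ along a transverse arc $e^*$ and absorb the halves into the rectangles. This yields the following picture.
\begin{compactitem}
\item $\Sigma$ is obtained from $n+1$ rectangles, whose bottom sides are the baselines, by gluing pairs of disjoint intervals in the top sides. Each pair forms one arc $e^*$.
\item Each gluing exchanges left and right, because $\Sigma$ is oriented.
\item The arc $e$ runs vertically up to one copy of $e^*$ and vertically down from the other.
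\end{compactitem}

\subsection{Mapping class groups}

The mapping class group $\Map(\Sigma)$ consists of the orientation preserving diffeomorphisms of $\Sigma$ that fix the boundary pointwise, up to isotopy relative to the boundary. Homeomorphisms give the same group \cite[Sec.~2.1]{FM}. We denote by $t_c$ the right-handed Dehn twist about a simple closed curve $c$, which makes arcs turn right when they reach $c$.

The following form of the Birman exact sequence is needed only in Section \ref{sec:closed}.

\begin{theorem}[\cite{Bi,FM}]\label{th:birman}
Let $g\geq 1$, and let $\Sigma'$ be obtained by gluing a disc to $\partial_0$. Then $\Map(\Sigma)\to\Map(\Sigma')$ is surjective. Its kernel is generated by the elements $t_{c_1}t_{c_2}^\inv$, where $c_1$, $c_2$ and $\partial_0$ bound a pair of pants in $\Sigma$ and $c_2$ is allowed to bound a disc.
\end{theorem}

Indeed, gluing in a disc with a marked point gives a surjection whose kernel is generated by the twist about $\partial_0$ \cite[Prop.~3.19]{FM}. This is the case where $c_2$ bounds a disc. Forgetting the point is an isomorphism if $\Sigma'$ is the closed torus \cite[Sec.~2.2.4]{FM}. Otherwise it is a surjection whose kernel is the group $\pi_1(\Sigma')$ of point pushes \cite[Th.~4.6]{FM}. That group is generated by simple loops, and the push along a simple loop has the form $t_{c_1}t_{c_2}^\inv$ \cite[Fact 4.7]{FM}.

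\section{Hopf monoid labelled arc systems}\label{sec:arcs}

\subsection{Moves}

We assign the object $H^{\oo A}$ to an arc system $A$. The variables for arcs $\alpha,\beta,\gamma$ are called $a,b,c$, and factors that do not change are omitted.

\begin{definition}\label{def:moves} The {\bf moves} on arc systems and their morphisms are the following.
\begin{compactenum}
\item {\bf Deleting} an arc $\alpha$ acts by $a\mapsto\epsilon(a)$.
\item {\bf Doubling} replaces $\alpha$ by two parallel copies and acts by $a\mapsto\low a1\oo\low a2$. Here $\low a1$ belongs to the copy on the left, as seen when travelling along $\alpha$.
\item {\bf Reversing} the orientation of $\alpha$ acts by $a\mapsto T(a)$.
\item {\bf Inserting} adds a small semicircle on a baseline that runs from left to right and encloses no other arcs. It acts by the unit of $H$.
\item {\bf Joining} applies to arcs $\alpha\neq\beta$ such that $\ta(\beta)$ is the left neighbour of $\st(\alpha)$ on a baseline. It connects these two ends just above the baseline to form one arc $\alpha\circ\beta$, and it acts by $a\oo b\mapsto ab$.
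\end{compactenum}
A {\bf sequence of moves} may also contain isotopies, which act as the identity.
\end{definition}

If $\ta(\beta)$ is the right neighbour of $\st(\alpha)$, we can form $\alpha\circ\beta$ by reversing both arcs, joining them and reversing the result. By \eqref{eq:T1} and \eqref{eq:T2} this \emph{leftward join} acts by
\begin{align}\label{eq:leftjoin}
a\oo b\mapsto T(T(b)T(a))=ap^\inv b.
\end{align}

Fix a spine $\Gamma$ and present $\Sigma$ by rectangles as in Section \ref{subsec:spine}.

\begin{lemma}\label{lem:reach} Every arc system $A$ is obtained from $\Gamma$ by a sequence of moves.
\end{lemma}

\begin{proof}
Make $A$ transverse to the arcs $e^*$. Each piece of $A$ in a rectangle is a \emph{cap} with both ends at the bottom, a \emph{cup} with both ends at the top, or a \emph{strand} between bottom and top. We use induction on the number of caps and cups.

If there is a cap, take an innermost one. It encloses no other arcs, so $A$ arises from the remaining arcs by an insertion and possibly a reversal.

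If there are cups but no caps, take a cup that is not enclosed by another cup. The region below it reaches the baseline. Pull the cup down through this region and cut it into two strands at the baseline. The new arc system has one cup fewer, and $A$ arises from it by a join or a leftward join.

If there are only strands, we can make them vertical. Every arc of $A$ is then parallel to an arc of $\Gamma$, and $A$ arises from $\Gamma$ by deleting, doubling and reversing.
\end{proof}

\subsection{Holonomies}

We say that $A$ is in \emph{general position} if it is transverse to the arcs $e^*$ and the height functions of the rectangles have only nondegenerate critical points on $A$. Intersections with the arcs $e^*$ are called \emph{crossings}. Crossings and local maxima are called \emph{peaks}. An arc leaves the baseline upwards and returns downwards. Hence peaks and minima alternate along it, beginning and ending with a peak.

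\begin{definition}\label{def:hol} Let $A$ be in general position. Its peaks and minima are labelled as follows.
\begin{compactenum}
\item Let $x$ be the variable for $e\in\Gamma$. Number the $k$ crossings on $e^*$ from left to right, as seen when travelling along $e$, and form $\low x1\oo\cdots\oo\low xk$. For $k=0$ this means $\epsilon(x)$. The $i$th crossing has the label $\low xi$ if it is traversed in the direction of $e$, and $T(\low xi)$ otherwise.
\item Maxima and minima are labelled according to their horizontal direction:
\begin{center}
\begin{tabular}{l|cc}
 & to the right & to the left\\\hline
maximum & $1$ & $p$\\
minimum & $1$ & $p^\inv$
\end{tabular}
\end{center}
\end{compactenum}
The {\bf holonomy} of an arc is the product of its labels, with later labels written on the left. The holonomies of all arcs of $A$ together define a morphism $h_{A,\Gamma}:H^{\oo\Gamma}\to H^{\oo A}$.
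\end{definition}

Each arc of $\Gamma$ has one crossing and no maxima or minima, so $h_{\Gamma,\Gamma}$ is the identity.

\begin{lemma}\label{lem:iso} The morphism $h_{A,\Gamma}$ depends only on the isotopy class of $A$.
\end{lemma}

\begin{proof}
A generic isotopy leaves general position at finitely many times, and between these times the labels and their order do not change. At each of these times one of the following events or its inverse occurs.

(a) A maximum and an adjacent minimum appear inside a rectangle. They have the same horizontal direction, so the product of their labels is $1$.

(b) A maximum is pushed through an arc $e^*$, as in Figure \ref{fig:bigon}. It is replaced by two crossings, adjacent on $e^*$, and a minimum between them. As the gluing exchanges left and right, the direction of the minimum is opposite to that of the maximum. By coassociativity the two crossings use the factors $\low y1,\low y2$ of a single Sweedler factor $y$ of the variable for $e$.

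Suppose the maximum is pushed in the direction of $e$. By \eqref{eq:T3} the product of the three new labels is
\begin{align*}
T(\low y2)\cdot p^\inv\cdot\low y1&=\epsilon(y)\,1 &&\text{if the maximum runs to the right},\\
T(\low y1)\cdot 1\cdot\low y2&=\epsilon(y)\,p &&\text{if it runs to the left}.
\end{align*}
The counit axiom removes $y$, and the label of the maximum remains. If the maximum is pushed against $e$, then by \eqref{eq:T1} the labels are the same with $T(y)$ in place of $y$, and $\epsilon(T(y))=\epsilon(y)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7,>=stealth]
\draw[dashed] (0,2)--(3,2) node[right]{$e^*$};
\draw[thick,->] (.6,0)..controls(.6,2) and (2.4,2)..(2.4,0);
\node at (1.5,1){$1$};
\node at (5,1){$\longleftrightarrow$};
\draw[dashed] (6.5,2)--(9.5,2);
\draw[thick,->] (7.1,0)--(7.1,2) node[above]{$\low y1$};
\draw[thick,<-] (8.9,0)--(8.9,2) node[above]{$T(\low y2)$};
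\draw[dashed] (11,2)--(14,2) node[right]{$e^*$};
\draw[thick,->] (13.4,2)..controls(13.4,.5) and (11.6,.5)..(11.6,2);
\node at (12.5,.4){$p^\inv$};
\end{tikzpicture}
\caption{Pushing a maximum through $e^*$. The two dashed intervals on the right are glued.}
\label{fig:bigon}
\end{figure}

\begin{lemma}\label{lem:moves} If a move with morphism $f$ leads from $A$ to $A'$, then $h_{A',\Gamma}=f\circ h_{A,\Gamma}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:iso} we may draw $A$ in general position and obtain a picture of $A'$ by applying the move to this drawing.

1.~\emph{Deleting.} The counit is multiplicative, $\epsilon(p)=1$ and $\epsilon\circ T=\epsilon$. Applying it to the holonomy of $\alpha$ thus removes exactly the Sweedler factors used by $\alpha$.

2.~\emph{Doubling.} Each peak or minimum of $\alpha$ becomes two of the same kind and direction. At a maximum or minimum both copies receive the old label, which is grouplike. At a crossing labelled $y$ in the direction of $e$, the left and right copy receive $\low y1$ and $\low y2$. At a crossing labelled $T(y)$ against the direction of $e$, they receive $T(\low y2)$ and $T(\low y1)$. By \eqref{eq:T1} each label $u$ is thus replaced by $\Delta(u)$, and $\Delta$ is multiplicative.

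3.~\emph{Reversing.} Write the holonomy as $u_rw_{r-1}u_{r-1}\cdots w_1u_1$, with labels $u_i$ of peaks and $w_i$ of minima. Reversal inverts their order. It replaces $u_i$ by $T(u_i)$, since $T$ is an involution that exchanges $1$ and $p$. It replaces $w_i\in\{1,p^\inv\}$ by $w_i^\inv p^\inv$. The new holonomy is
$$
T(u_1)\,w_1^\inv p^\inv\, T(u_2)\cdots w_{r-1}^\inv p^\inv\, T(u_r)=pS(u_1)S(w_1)S(u_2)\cdots S(w_{r-1})S(u_r)=T(u_rw_{r-1}\cdots w_1u_1).
$$

4.~\emph{Inserting.} The new arc has a single maximum, which is labelled $1$.

5.~\emph{Joining.} The new arc runs through $\beta$, then through a minimum labelled $1$, then through $\alpha$.
\end{proof}

A diffeomorphism $\phi$ that fixes the boundary gives a bijection between the arcs of $A$ and those of $\phi A$. We use it to identify $H^{\oo\phi A}$ with $H^{\oo A}$.

\begin{theorem}\label{th:coherence}
For every spine $\Gamma$ and arc system $A$ there is a sequence of moves from $\Gamma$ to $A$, and every such sequence composes to $h_{A,\Gamma}$. For all spines $\Gamma,\Gamma'$ and $\phi\in\Map(\Sigma)$ one has
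\begin{align}\label{eq:cocycle}
h_{\Gamma,\Gamma}=1,\qquad h_{A,\Gamma'}\circ h_{\Gamma',\Gamma}=h_{A,\Gamma},\qquad h_{\phi A,\phi\Gamma}=h_{A,\Gamma}.
\end{align}
\end{theorem}

\begin{proof}
A sequence exists by Lemma \ref{lem:reach}. Its composite is $h_{A,\Gamma}$ by Lemma \ref{lem:moves} and $h_{\Gamma,\Gamma}=1$. In particular, $h_{A,\Gamma}$ does not depend on the choice of the rectangles. For the second identity, concatenate a sequence from $\Gamma$ to $\Gamma'$ with one from $\Gamma'$ to $A$. For the third, note that $\phi$ carries each move to a move with the same morphism.
\end{proof}

\subsection{Yetter-Drinfeld module structures}

Let $A$ be an arc system. To the target end of an arc we assign the action $x\oo a\mapsto xa$ on its copy of $H$, and to the starting end the action $x\oo a\mapsto aS(x)$. The actions for different ends commute.

Let $f_v$ be an arc parallel to $F_v$ that starts near the left end of $I_v$ and ends near its right end. Pushed close enough to $F_v$, it is disjoint from any given arc system $A$. We write $f_v\sqcup A$ for the union.

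\begin{definition}\label{def:yd} $\quad$
\begin{compactenum}
\item For a segment $J$ of a baseline, number the ends of $A$ in $J$ from right to left. The action $x\rhd_J(-)$ on $H^{\oo A}$ lets $\low xi$ act at the $i$th end. It is given by $\epsilon$ if there are no ends in $J$. We set $\rhd_v=\rhd_{I_v}$.
\item For a spine $\Gamma$ we set $\delta_v=h_{f_v\sqcup\Gamma,\Gamma}:H^{\oo\Gamma}\to H\oo H^{\oo\Gamma}$.
\end{compactenum}
\end{definition}

These are the vertex action and face coaction of \cite[Def.~5.3]{MV}. For $\rhd_v$ the definitions are the same. The arc $f_v$ follows the face with the cilium at $v$ and always passes from an edge end to its right neighbour, so its minima are labelled $1$. It runs on the left of each edge it traverses. It therefore splits off $a\mapsto\low a1\oo\low a2$ from an edge traversed forwards and $a\mapsto T(\low a2)\oo\low a1$ from an edge traversed backwards, and it multiplies the first factors in the order of the face. This is the definition of the face coaction.

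\begin{proposition}\label{prop:yd}
For every spine $\Gamma$ and every $v$, the triple $(H^{\oo\Gamma},\rhd_v,\delta_v)$ is a Yetter-Drinfeld module. For spines $\Gamma,\Gamma'$, the morphism $h_{\Gamma',\Gamma}$ is an isomorphism of Yetter-Drinfeld modules for every $v$.
\end{proposition}

\begin{proof}
1.~Every move commutes with $\rhd_v$. The action changes the variable of an arc to $xaS(y)$, where $x,y$ are the Sweedler factors at its two ends, or $1$ for an end not on $I_v$. For deleting, the claim is the counit axiom, and for reversing it is \eqref{eq:T2}. For doubling we have
$$\Delta(xaS(y))=\low x1\low a1S(\low y2)\oo\low x2\low a2S(\low y1).$$
This is the action on the doubled system, since the left copy is numbered first at the target end and second at the starting end. For inserting and joining, the claim follows from $\low x1S(\low x2)=\epsilon(x)1$ and $aS(\low x1)\low x2b=\epsilon(x)ab$. Hence all $h_{A,\Gamma}$ are module morphisms.

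2.~A sequence of moves from $\Gamma$ to $A$ takes place away from $F_v$, so it also leads from $f_v\sqcup\Gamma$ to $f_v\sqcup A$. Theorem \ref{th:coherence} gives
\begin{align}\label{eq:face}
h_{f_v\sqcup A,\Gamma}=(1_H\oo h_{A,\Gamma})\circ\delta_v.
\end{align}
For $A=f_v\sqcup\Gamma$ the system $f_v\sqcup A$ arises from $A$ by doubling $f_v$, with the left copy next to $F_v$. So \eqref{eq:face} reads $(\Delta\oo 1)\circ\delta_v=(1_H\oo\delta_v)\circ\delta_v$. Deleting $f_v$ gives $(\epsilon\oo 1)\circ\delta_v=1$. Thus $\delta_v$ is a coaction.

3.~In $f_v\sqcup\Gamma$ the first end on $I_v$ is $\ta(f_v)$ and the last is $\st(f_v)$. The statement that $\delta_v$ is a module morphism, which holds by 1., is therefore exactly \eqref{eq:yd}.

4.~For $A=\Gamma'$ the left side of \eqref{eq:face} is $\delta_v\circ h_{\Gamma',\Gamma}$ by \eqref{eq:cocycle}. So $h_{\Gamma',\Gamma}$ is a comodule morphism. Its inverse is $h_{\Gamma,\Gamma'}$.
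\end{proof}

We write $\Aut_{YD}(H^{\oo\Gamma})$ for the group of automorphisms that preserve all $n+1$ of these structures.

\section{Mapping class group actions by edge slides and Dehn twists}\label{sec:map}

\subsection{Slides and twists}\label{subsec:slides}

We now recall the operations of \cite{MV} and write each of them as a sequence of moves. As in the main theorems of \cite{MV}, no edge end slides over a cilium.

{\bf Edge slides} \cite[Def.~6.1]{MV}. Let $\alpha\neq\beta$, and let $\ta(\beta)$ be the left neighbour of $\st(\alpha)$. The slide of $\ta(\beta)$ along the left side of $\alpha$ and the slide back act by
\begin{align}\label{eq:slide}
a\oo b\mapsto\low a2\oo\low a1b\qquad\text{and}\qquad a\oo b\mapsto\low a2\oo S^\inv(\low a1)b.
\end{align}
All other slides are obtained from these by conjugating with reversals of $\alpha$ and $\beta$.

The first slide consists of doubling $\alpha$ and joining $\beta$ to the left copy. The second consists of doubling $\alpha$, reversing the left copy and attaching $\beta$ to it by a leftward join. By \eqref{eq:leftjoin} this gives $T(\low a1)p^\inv b=S^\inv(\low a1)b$. So every slide is a sequence of moves, both as an operation on arcs and as a morphism.

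{\bf Twists along loops} \cite[Def.~8.10]{MV}. Let $\gamma\in A$ be a \emph{loop}, that is, an arc with both ends on one baseline, and let $J$ be the open segment between its ends. If $\gamma$ starts at the right end of $J$, the twist $D_\gamma$ slides each end in $J$ once along the left side of $\gamma$, beginning with the rightmost. By \eqref{eq:slide} and \eqref{eq:T2} it acts by
\begin{align}\label{eq:twist}
D_\gamma(c\oo z)=\low c2\oo(\low c1\rhd_Jz),
\end{align}
where $z$ stands for the other arcs. For the opposite orientation of $\gamma$ one conjugates with its reversal. We write $t_\gamma$ for the Dehn twist about the closed curve $\gamma\cup J$, pushed into the interior of $\Sigma$.

\begin{lemma}\label{lem:twist} The slides that form $D_\gamma$ lead from $A$ to $t_\gamma^\inv A$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ starts at the right end of $J$. Let $N$ be a thin annulus that lies on the left of $\gamma$ and above $J$ and has $\gamma\cup J$ as one boundary circle. The other arcs meet $N$ in short segments across it, one for each end in $J$. The slides move these ends once around the circle $\gamma\cup J$ and drag the segments along inside $N$. This is a full twist of $N$. An arc that comes down towards $J$ now heads for the right end of $J$. This is a left turn, so the twist is $t_\gamma^\inv$.
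\end{proof}

{\bf Twists along paths} \cite[Defs.~8.7, 8.11, 9.1]{MV}. The generating curves of \cite{G} are represented in \cite[Sec.~9]{MV} by closed paths $\sigma=\alpha_i,\delta_j,\gamma_{k,l}$ in the standard graph $\Gamma$. Their twists $D_\sigma$ are defined in two steps.
\begin{compactenum}[(a)]
\item Suppose that $\sigma$ is a \emph{face path}, a path that runs along part of a face. One \emph{adds an edge} $\sigma'$ to $\sigma$ by an insertion next to the start of $\sigma$, followed by slides of $\ta(\sigma')$ along the edges of $\sigma$. The twist $D_\sigma$ adds $\sigma'$, applies $D_{\sigma'}$ and deletes $\sigma'$.
\item The remaining paths are $\gamma_{k,l}=\delta_k\alpha_g\delta_l^\inv\alpha_g^\inv$ with $1\leq k<l$. One adds edges $\delta'_k,\delta'_l$ and slides ends of edges other than $\alpha_g,\delta'_k,\delta'_l$ until $\delta'_k\alpha_g(\delta'_l)^\inv\alpha_g^\inv$ is a face path. One then twists along this path as in (a), undoes the slides and deletes $\delta'_k,\delta'_l$.
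\end{compactenum}
All we need is the shape of these definitions. In both cases
\begin{align}\label{eq:shape}
D_\sigma=U'\circ D_\gamma\circ U,
\end{align}
where $U$ is a sequence of moves from $\Gamma$ to an arc system $A$, the loop $\gamma\in A$ is homotopic to $\sigma$, and $U'$ is a sequence of moves from $A$ back to $\Gamma$. In particular, $t_\gamma$ is the Dehn twist $t_\sigma$ about the curve represented by $\sigma$.

\subsection{The mapping class group action}

\begin{theorem}\label{th:main}
Let $H$ be a pivotal Hopf monoid in any symmetric monoidal category, and let $\Gamma$ be a spine of $\Sigma$. Then
$$\rho:\Map(\Sigma)\to\Aut_{YD}(H^{\oo\Gamma}),\qquad\rho(\phi)=h_{\phi^\inv\Gamma,\Gamma}$$
is a group homomorphism with the following properties.
\begin{compactenum}
\item Every sequence of edge slides and reversals from $\Gamma$ to $\phi^\inv\Gamma$ composes to $\rho(\phi)$.
\item Every composite of the form \eqref{eq:shape} equals $\rho(t_\gamma)$. For the standard graph this gives $D_\sigma=\rho(t_\sigma)$ for all paths $\sigma=\alpha_i,\delta_j,\gamma_{k,l}$.
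\item The isomorphism $h_{\Gamma',\Gamma}$ intertwines the actions for two spines $\Gamma$ and $\Gamma'$.
\end{compactenum}
\end{theorem}

\begin{proof}
The identification of $H^{\oo\phi^\inv\Gamma}$ with $H^{\oo\Gamma}$ preserves $\rhd_v$ and $\delta_v$, because $\phi$ fixes the baselines and a neighbourhood of the boundary up to isotopy. So $\rho(\phi)\in\Aut_{YD}(H^{\oo\Gamma})$ by Proposition \ref{prop:yd}. By \eqref{eq:cocycle},
$$
\rho(\phi)\circ\rho(\psi)=h_{\psi^\inv\phi^\inv\Gamma,\,\psi^\inv\Gamma}\circ h_{\psi^\inv\Gamma,\,\Gamma}=h_{(\phi\psi)^\inv\Gamma,\,\Gamma}=\rho(\phi\psi).
$$
Claim 1 is a case of Theorem \ref{th:coherence}, as slides are sequences of moves. For claim 2, transport the moves in $U'$ with $t_\gamma^\inv$, which does not change their morphisms. By Lemma \ref{lem:twist} the composite \eqref{eq:shape} is then the morphism of a sequence of moves
$$\Gamma\xrightarrow{\;U\;}A\xrightarrow{\;D_\gamma\;}t_\gamma^\inv A\xrightarrow{\;U'\;}t_\gamma^\inv\Gamma,$$
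and it equals $\rho(t_\gamma)$ by Theorem \ref{th:coherence}. In claim 3 both composites equal $h_{\phi^\inv\Gamma',\Gamma}$ by \eqref{eq:cocycle}.
\end{proof}

For $n=0$, claim 1 says that the morphism of a sequence of chord slides depends only on the mapping class it represents. This is \cite[Th.~6.5]{MV}. By claim 2 the twists $D_\sigma$ satisfy every relation that holds between the Dehn twists $t_\sigma$, in particular those of Gervais,\footnote{The handedness of the twists does not matter here, since the relations of \cite{G} remain valid if all generators are replaced by their inverses.} and the homomorphism they define is $\rho$. This is \cite[Th.~9.2]{MV}.

\begin{example}
For the one-holed torus, the standard graph has two loops $\alpha,\beta$. The only end between the ends of $\alpha$ is $\st(\beta)$, and the only end between the ends of $\beta$ is $\ta(\alpha)$. Formula \eqref{eq:twist} gives
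$$\rho(t_\alpha)(a\oo b)=\low a2\oo bS(\low a1),\qquad\rho(t_\beta)(a\oo b)=\low b1a\oo\low b2,$$
which is the braid group action of \cite[Sec.~7]{MV}. On any surface, \eqref{eq:twist} for the loop $f_v$ shows that the twist about $\partial_v$ acts by $z\mapsto T(\low z{-1})\rhd_v\low z0$.
\end{example}

\section{Closed surfaces}\label{sec:closed}

In this section $\mac$ is finitely complete and cocomplete. We consider the Yetter-Drinfeld module $(H^{\oo\Gamma},\rhd_0,\delta_0)$ and the morphisms $\iota$ and $\pi$ of Definition \ref{def:biinv} for $q=p^2$. The numbering of the boundary components is arbitrary. The next lemma takes the place of \cite[Lemma 9.4]{MV}.

\begin{lemma}\label{lem:pants}
If $c_1$, $c_2$ and $\partial_0$ bound a pair of pants, then $\pi\circ\rho(t_{c_1})\circ\iota=\pi\circ\rho(t_{c_2})\circ\iota$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7,>=stealth]
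\draw (0,0)--(0,3.3)--(10,3.3)--(10,0);
\draw[line width=1.5pt] (0,0)--(10,0) node[right]{$I_0$};
\node at (10,2)[right]{$F_0$};
\draw[fill=gray!25] (2.6,1.1) circle (.55);
\draw[fill=gray!25] (7.4,1.1) circle (.55);
\node at (2.6,1.1){$c_2$};
\node at (7.4,1.1){$c_1$};
\draw[thick,->] (1,0)..controls(1,3) and (4.2,3)..(4.2,0);
\draw[thick,->] (5.8,0)..controls(5.8,3) and (9,3)..(9,0);
\node at (2.6,2.65){$\beta$};
\node at (7.4,2.65){$\alpha$};
\node at (2.6,0)[below]{$J_\beta$};
\node at (7.4,0)[below]{$J_\alpha$};
\node at (5,2.2){$B$};
\end{tikzpicture}
\caption{The pair of pants in Lemma \ref{lem:pants}. The rest of $\Sigma$ is attached along $c_1$ and $c_2$.}
\label{fig:pants}
\end{figure}

\begin{proof}
1.~We first choose a suitable spine. Draw loops $\alpha,\beta$ in the pair of pants as in Figure \ref{fig:pants}. Then $t_\alpha=t_{c_1}$, $t_\beta=t_{c_2}$ and $\alpha\circ\beta=f_0$. The two loops cut $\Sigma$ into a disc $B$ that contains $F_0$ and a possibly disconnected surface $\Sigma_1$. We give $\Sigma_1$ the baselines $J_\alpha,J_\beta,I_1,\ldots,I_n$, so that $\alpha$ and $\beta$ become free boundary arcs.

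Choose a spine in each component of $\Sigma_1$, and let $\Gamma$ be their union. It cuts $\Sigma_1$ into discs with one free boundary arc each. In $\Sigma$ the two discs that contain $\alpha$ and $\beta$ merge with $B$ into one disc, whose only free boundary arc is $F_0$. Hence $\Gamma$ is a spine of $\Sigma$. By Proposition \ref{prop:yd} and claim 3 of Theorem \ref{th:main} it suffices to prove the lemma for this spine.

2.~Write $\rhd_\alpha$ and $\rhd_\beta$ for the commuting actions on $H^{\oo\Gamma}$ given by $J_\alpha$ and $J_\beta$. All ends of $\Gamma$ on $I_0$ lie in these segments, so $x\rhd_0z=\low x1\rhd_\alpha(\low x2\rhd_\beta z)$. It follows that $x\rhd_\alpha z=\low x1\rhd_0(S(\low x2)\rhd_\beta z)$, and therefore
\begin{align}\label{eq:pi}
\pi(x\rhd_\alpha z)=\pi(S(x)\rhd_\beta z).
\end{align}

3.~Let $A=\alpha\sqcup\beta\sqcup\Gamma$. From now on $a\oo b\oo z$ denotes the outputs of $h_{A,\Gamma}\circ\iota$, so that all equations are understood after precomposition with this morphism. Take for $U'$ in \eqref{eq:shape} the deletion of $\alpha$ and $\beta$. As both loops start at their left ends, Theorem \ref{th:main} and \eqref{eq:twist} give
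\begin{align}\label{eq:two}
\rho(t_\alpha)\circ\iota=\epsilon(b)\,T(a)\rhd_\alpha z,\qquad\rho(t_\beta)\circ\iota=\epsilon(a)\,T(b)\rhd_\beta z.
\end{align}
The system $f_0\sqcup A$ arises from $A$ by doubling $\alpha$ and $\beta$ and joining the left copies. With \eqref{eq:face} and $\delta_0\circ\iota=p^2\oo\iota$ this yields
$$\low a1\low b1\oo\low a2\oo\low b2\oo z=p^2\oo a\oo b\oo z.$$
Apply $\epsilon$ to the third factor, and multiply the first factor on the left by $S^\inv$ of the second. This gives $\epsilon(a)\,b\oo z=\epsilon(b)\,S^\inv(a)p^2\oo z$. Since $T(S^\inv(a)p^2)=p^\inv a=S(T(a))$, we obtain
\begin{align}\label{eq:iota}
\epsilon(a)\,T(b)\oo z=\epsilon(b)\,S(T(a))\oo z.
\end{align}
The lemma now follows from \eqref{eq:two} and
\[
\pi\big(\epsilon(b)\,T(a)\rhd_\alpha z\big)\stackrel{\eqref{eq:pi}}=\pi\big(\epsilon(b)\,S(T(a))\rhd_\beta z\big)\stackrel{\eqref{eq:iota}}=\pi\big(\epsilon(a)\,T(b)\rhd_\beta z\big).\qedhere
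\]
\end{proof}

\begin{theorem}\label{th:closed}
Let $(H,p)$ be a pivotal Hopf monoid in a finitely complete and cocomplete symmetric monoidal category. Let $g\geq 1$, and let $\Sigma'$ be obtained from $\Sigma$ by gluing a disc to $\partial_0$. Then $\rho$ induces a group homomorphism
$$\Map(\Sigma')\to\Aut\big((H^{\oo 2(n+g)})^{p^2}_{inv}\big).$$
If $p^2=1$, this is the action on $H^{\oo 2(n+g)}_{inv}$ of \cite[Th.~9.5]{MV}.
\end{theorem}

\begin{proof}
By Theorem \ref{th:main} and Lemma \ref{lem:biinv} the group $\Map(\Sigma)$ acts on the $p^2$-biinvariants. By Lemmas \ref{lem:pants} and \ref{lem:biinv} the elements $t_{c_1}t_{c_2}^\inv$ of Theorem \ref{th:birman} act trivially. Hence the action descends to $\Map(\Sigma')$.
\end{proof}

\begin{example}
Let $H=G$ be a group in $\mac=\mathrm{Set}$, let $p\in G$ be central and let $n=0$. For the standard graph, the holonomy of $f_0$ is $\prod_{j=1}^gT(a_j)b_ja_jT(b_j)=p^{2g}\prod_{j=1}^g[a_j^\inv,b_j]$. Theorem \ref{th:closed} gives an action of the mapping class group of the closed surface on
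$$\big\{(a_1,b_1,\ldots,a_g,b_g)\in G^{\times 2g}\;\big|\;[a_1^\inv,b_1]\cdots[a_g^\inv,b_g]=p^{2-2g}\big\}/G.$$
The exponent is the Euler characteristic of $\Sigma'$. For $p^2=1$ this set is $\mathrm{Hom}(\pi_1(\Sigma'),G)/G$.
\end{example}

\subsection*{Concluding Remarks}

Apart from the elementary description of a surface by a spine, the only topological input to Theorem \ref{th:main} is general position for isotopies of arcs. The proof uses neither generators nor relations for $\Map(\Sigma)$, and no connectivity result for a complex of arcs or graphs. It includes genus $0$ and treats all spines alike. It also shows that the actions for different spines are canonically isomorphic, where \cite[Sec.~9]{MV} relates them by a chosen sequence of slides. Finally, Definition \ref{def:hol} computes the action of any mapping class $\phi$ from a drawing of $\phi^\inv\Gamma$, without factoring $\phi$ into slides or twists.

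\begin{thebibliography}{MSWY}
\setlength{\itemsep}{-1pt}

\bibitem[AS]{AS} A.~Alekseev, V.~Schomerus, Representation theory of Chern-Simons observables, Duke Math.~J.~85 (1996), 447--510.

\bibitem[B]{B} A.~J.~Bene, A chord diagrammatic presentation of the mapping class group of a once bordered surface, Geom.~Dedicata 144 (2010), 171--190.

\bibitem[Bi]{Bi} J.~S.~Birman, Mapping class groups and their relationship to braid groups, Comm.~Pure Appl.~Math.~22 (1969), 213--238.

\bibitem[FM]{FM} B.~Farb, D.~Margalit, A Primer on Mapping Class Groups, Princeton University Press, 2012.

\bibitem[G]{G} S.~Gervais, A finite presentation of the mapping class group of a punctured surface, Topology 40 (2001), 703--725.

\bibitem[Ha]{Ha} K.~Habiro, Bottom tangles and universal invariants, Algebr.~Geom.~Topol.~6 (2006), 1113--1214.

\bibitem[HK]{HK} S.~Halbig, U.~Kr\"ahmer, A non-semisimple Kitaev lattice model, arXiv:2506.09249.

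\bibitem[HM]{HM} A.-K.~Hirmer, C.~Meusburger, Categorical generalisations of quantum double models, Theory Appl.~Categ.~41 (2024), 1293--1351, arXiv:2306.05950.

\bibitem[KV]{KV} R.~Kashaev, A.~Virelizier, Generalized Kuperberg invariants of 3-manifolds, arXiv:1805.00413.

\bibitem[Ki]{Ki} A.~Kirillov Jr., String-net model of Turaev-Viro invariants, arXiv:1106.6033.

\bibitem[Ku91]{Ku91} G.~Kuperberg, Involutory Hopf algebras and 3-manifold invariants, Internat.~J.~Math.~2 (1991), 41--66.

\bibitem[Ku96]{Ku96} G.~Kuperberg, Noninvolutory Hopf algebras and 3-manifold invariants, Duke Math.~J.~84 (1996), 83--129.

\bibitem[LN]{LN} D.~L\'opez Neumann, Kuperberg invariants for balanced sutured 3-manifolds, arXiv:1904.05786.

\bibitem[Ly]{Ly} V.~Lyubashenko, Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity, Comm.~Math.~Phys.~172 (1995), 467--516.

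\bibitem[MV]{MV} C.~Meusburger, T.~Vo\ss, Mapping class group actions from Hopf monoids and ribbon graphs, Quantum Topol.~12 (2021), 507--591. Numbers refer to the version of February 2020, arXiv:2002.04089.

\bibitem[MSWY]{MSWY} L.~M\"uller, C.~Schweigert, L.~Woike, Y.~Yang, The Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets, arXiv:2312.14010.

\bibitem[RT]{RT} N.~Reshetikhin, V.~Turaev, Ribbon graphs and their invariants derived from quantum groups, Comm.~Math.~Phys.~127 (1990), 1--26.

\end{thebibliography}

\end{document}
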